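\documentclass[12pt]{article}
\usepackage{indentfirst, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill$\Box$\par\medskip}

\title{A Short Proof for the Tur\'{a}n Number of\\ Disjoint Paths on Three Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $ex(n,k\cdot P_3)$ be the largest size of a graph of order $n$ without $k$ vertex-disjoint paths on three vertices. Yuan and Zhang [Discrete Math., 340 (2017), 132--139] found this number and all extremal graphs for every $n$ and $k$. We give a short, self-contained proof of their whole theorem. The key step is a sharp bound for graphs of maximum degree at most $3k-2$, obtained by deleting the first three vertices of a longest path.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. For a graph $G$ we write $V(G)$, $e(G)$ and $\Delta(G)$ for its vertex set, size and maximum degree; the graph with no vertices has maximum degree $0$. A set $S\subseteq V(G)$ {\it meets} an edge if it contains an end of that edge, and $G-S$ is the subgraph induced by $V(G)\setminus S$. The disjoint union and the join of $G$ and $H$ are written $G\cup H$ and $G+H$, and $k\cdot H$ stands for $k$ vertex-disjoint copies of $H$. As usual, $K_t$ and $P_t$ are the complete graph and the path on $t$ vertices. The graph $M_t$ has $t$ vertices and $\lfloor t/2\rfloor$ pairwise disjoint edges. Thus a graph of order $t$ contains no $P_3$ exactly when it is a subgraph of $M_t$.

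Among the graphs of order $n$ with no subgraph isomorphic to $H$, those of largest size are called {\it extremal}, and their size is the {\it Tur\'{a}n number} $ex(n,H)$.

The study of this number for paths goes back to Erd\H{o}s and Gallai \cite{EG}, who showed in 1959 that $ex(n,P_l)\le (l-2)n/2$. In 2011, Gorgol \cite{Gorgol} gave two constructions of graphs without $k$ disjoint copies of a connected graph. For $P_3$ and $n\ge 3k$ they are
$$F_1=K_{3k-1}\cup M_{n-3k+1}\qquad\mbox{and}\qquad F_2=K_{k-1}+M_{n-k+1}.$$
She conjectured that the larger of the two is extremal. Bushaw and Kettle proved this when $n$ is large compared with $k$.

\begin{theorem}[\cite{BK}]
If $n\ge 7k$, then $F_2$ is the only extremal graph for $k\cdot P_3$.
\end{theorem}

The value of $ex(n,k\cdot P_3)$ for all $n$ and $k$ was then found independently by Campos and Lopes \cite{CL} and by Yuan and Zhang \cite{YZ}, and the latter also determined the extremal graphs. (For \cite{CL} we rely on the accounts in \cite{DNYZ,WY}.) The complete result is the following.

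\begin{theorem}[\cite{YZ}]\label{main}
For all positive integers $n$ and $k$,
$$ex(n,k\cdot P_3)=\begin{cases}
\binom{n}{2}, & n<3k;\\[2pt]
\binom{3k-1}{2}+\lfloor\frac{n-3k+1}{2}\rfloor, & 3k\le n<5k-1;\\[2pt]
\binom{3k-1}{2}+k, & n=5k-1;\\[2pt]
\binom{k-1}{2}+(n-k+1)(k-1)+\lfloor\frac{n-k+1}{2}\rfloor, & n>5k-1.
\end{cases}$$
The extremal graphs are exactly

(1) $K_n$, if $n<3k$;

(2) $F_1$, if $3k\le n<5k-1$;

(3) $F_1$ and $F_2$, if $n=5k-1$ (they coincide for $k=1$);

(4) $F_2$, if $n>5k-1$.
\end{theorem}

The proof in \cite{YZ} fixes an optimal family of $k-1$ disjoint paths and classifies the edges between each path and the remaining vertices. It then runs a double induction on $k$ and $n$, with separate case analyses for $n=3k$, for $3k<n\le 5k-1$ and for $n>5k-1$. The proof below needs no such classification, treats all $n\ge 3k$ together, and uses one induction on $k$. It quotes no other result, and it gives the value and the extremal graphs at the same time.

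The closest earlier argument known to us is that of Wu and Yuan \cite{WY}, who count cliques of order at least three in graphs without $k\cdot P_3$. They remove the universal vertices of a saturated graph, bound the maximum degree of what remains, and use convexity in the number of removed vertices. Lemma~\ref{peel} is a form of their reduction, and Section~3 ends with a convexity step of the same kind. However, to bound the number of edges that remain, they invoke Theorem~\ref{main} itself. Our contribution is Lemma~\ref{bounded}, which bounds this number directly. The two facts about longest paths used in its proof are classical; see Dirac \cite{Dirac}.

Section~2 contains the two lemmas, and Theorem~\ref{main} is deduced from them in Section~3.

\section{Two Lemmas}

The first lemma reduces the problem to graphs of small maximum degree.

\begin{lemma}\label{peel}
Let $k\ge 1$ and let $G$ contain no $k\cdot P_3$. Then there is a set $S$ of $s\le k-1$ vertices such that $G-S$ contains no $(k-s)\cdot P_3$ and $\Delta(G-S)\le 3(k-s)-2$.
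\end{lemma}

\begin{proof}
Choose $S$ as large as possible subject to $|S|\le k-1$ and $G-S$ containing no $(k-|S|)\cdot P_3$; the empty set has these properties. Put $j=k-|S|$. If $j=1$, then $G-S$ contains no $P_3$, so $\Delta(G-S)\le 1$. If $j\ge 2$, let $v$ be any vertex of $G-S$. By the choice of $S$, there is a $(j-1)\cdot P_3$ in $G-S$ that avoids $v$. The vertex $v$ has at most $3j-3$ neighbors on these paths. It has at most one other neighbor in $G-S$, since two would give a $j\cdot P_3$. Hence its degree in $G-S$ is at most $3j-2$.
\end{proof}

To avoid rounding, we measure a graph by its {\it weight}
$$w(G)=2e(G)-|V(G)|.$$
A graph without $P_3$ has weight at most $0$, and $w(K_{3k-1})=(k-1)(9k-3)$. If $X\subseteq V(G)$ meets exactly $t$ edges, then
\begin{equation}\label{delete}
w(G)=w(G-X)+2t-|X|.
\end{equation}

\begin{lemma}\label{bounded}
Let $k\ge 1$ and let $G$ be a graph of order $n$ with no $k\cdot P_3$ and with $\Delta(G)\le 3k-2$. Then
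$$w(G)\le (k-1)(9k-3).$$
Moreover, if $k\ge 2$ and $w(G)\ge (k-1)(9k-3)-1$, then $G$ is a subgraph of $K_{3k-1}\cup M_{n-3k+1}$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $G$ contains no $P_3$, then $w(G)\le 0$ and both statements hold. This covers $k=1$. So let $k\ge 2$, and let $x_1x_2\ldots x_l$ be a longest path in $G$, where $l\ge 3$. Since $P_{3k}$ contains $k\cdot P_3$, we have $l\le 3k-1$.

Let $t$ be the number of edges met by $X=\{x_1,x_2,x_3\}$. The adjacent vertices $x_2,x_3$ together meet at most $2(3k-2)-1=6k-5$ edges. As the path is longest, every other edge met by $X$ joins $x_1$ to one of $x_4,\ldots,x_l$. Hence
\begin{equation}\label{three}
t\le (6k-5)+(l-3)\le 9k-9.
\end{equation}

The graph $G'=G-X$ contains no $(k-1)\cdot P_3$. Apply Lemma~\ref{peel} to $G'$ and $k-1$, obtaining a set $S$ of $s\le k-2$ vertices. The induction hypothesis for $k-1-s$ gives
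$$w(G'-S)\le (k-2-s)(9k-9s-12)\le (k-2-s)(9k-12).$$
The set $S$ meets at most $s(3k-2)$ edges, so by (\ref{delete}),
$$w(G')\le (k-2-s)(9k-12)+s(6k-5)\le (k-2)(9k-12).$$
The last inequality holds because either $s=0$, or $k\ge 3$ and $6k-5\le 9k-12$. Using (\ref{delete}) once more, we get
$$w(G)\le (k-2)(9k-12)+2t-3=(k-1)(9k-3)-2(9k-9-t).$$
Together with (\ref{three}), this proves the bound.

If $w(G)\ge (k-1)(9k-3)-1$, then $t=9k-9$, so equality holds throughout (\ref{three}). Thus $l=3k-1\ge 5$ and $x_1$ is adjacent to $x_l$, which closes the path to a cycle $C$ on $3k-1$ vertices. No edge joins $C$ to a vertex outside it, since that would give a longer path. Also $G-V(C)$ contains no $P_3$, since $C$ contains $(k-1)\cdot P_3$. Therefore $G$ is a subgraph of $K_{3k-1}\cup M_{n-3k+1}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

If $n<3k$, then $K_n$ contains no $k\cdot P_3$ and is the only extremal graph. Let $n\ge 3k$. Neither $F_1$ nor $F_2$ contains $k\cdot P_3$: every $P_3$ of $F_1$ lies in $K_{3k-1}$, and every $P_3$ of $F_2$ uses a vertex of $K_{k-1}$. Their weights are
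$$w(F_1)=(k-1)(9k-3)-\varepsilon,\qquad w(F_2)=(k-1)(2n-k-1)-\varepsilon,$$
where $\varepsilon\in\{0,1\}$ has the parity of $n-k+1$. Put $\mu=\max\{9k-3,\ 2n-k-1\}$.

Let $G$ be an extremal graph. It has at least as many edges as each of $F_1$ and $F_2$, so
\begin{equation}\label{lower}
w(G)\ge (k-1)\mu-1.
\end{equation}
Take $S$ and $s$ from Lemma~\ref{peel}. The set $S$ meets at most $\binom{s}{2}+s(n-s)$ edges, and Lemma~\ref{bounded} applies to $G-S$ with $k-s$ in place of $k$. Hence by (\ref{delete}),
\begin{align*}
w(G)&\le s(2n-s-2)+(k-1-s)(9k-9s-3)\\
&= s(2n-k-1)+(k-1-s)(9k-3)-8s(k-1-s)\\
&\le (k-1)\mu-8s(k-1-s).
\end{align*}
Comparing this with (\ref{lower}), we see that $s(k-1-s)=0$.

If $s=k-1$, then $G-S$ contains no $P_3$, so $G$ is a subgraph of $F_2$. Otherwise $s=0$ and $k\ge 2$. Then $\Delta(G)\le 3k-2$, and (\ref{lower}) and the second part of Lemma~\ref{bounded} show that $G$ is a subgraph of $F_1$. As $G$ is extremal, it equals $F_1$ or $F_2$.

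The extremal graphs are therefore exactly those of $F_1,F_2$ that have the most edges. For $k=1$ both are $M_n$. For $k\ge 2$, the identity
$$e(F_2)-e(F_1)=\tfrac12\bigl(w(F_2)-w(F_1)\bigr)=(k-1)(n-5k+1)$$
gives statements (2), (3) and (4). The displayed values of $ex(n,k\cdot P_3)$ are the sizes of these graphs. \hfill$\Box$

\end{document}
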